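\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof of the centerpoint theorem for multiple points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pilz and Schnider extended the centerpoint theorem from one point to $k$ points: under linear conditions on $\alpha_1\leq\ldots\leq\alpha_k$, a mass distribution in $\R^d$ admits $k$ points such that a halfspace containing $j$ of them has at least an $\alpha_j$-fraction of the mass.
We give a proof that is hardly longer than the textbook proof of the centerpoint theorem and works under weaker conditions.
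We split the halfspaces into lower and upper ones, and choose the $i$th point to have depth $\alpha_i$ for the former and depth $\alpha_{k+1-i}$ for the latter.
Separately, we settle a boundary case that the original statement includes but the original proof does not cover.
\end{abstract}

\section{Introduction}
A median of a distribution on the line has half of the mass on either side, while a quantile has one prescribed amount below it and another above it.
In $\R^d$, the role of the median is played by a \emph{centerpoint}, a point such that all closed halfspaces containing it carry at least a $\frac{1}{d+1}$-fraction of the mass~\cite{rado}.
Pilz and Schnider~\cite{ps} found a counterpart for a whole system of quantiles.
We show that their points can be chosen one by one, in the same way as quantiles on the line.

Throughout, a \emph{mass distribution} is a Borel probability measure on $\R^d$ that vanishes on hyperplanes.
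The points $p_1,\ldots,p_k$ may coincide and are counted with multiplicity.

\begin{theorem}\label{thm:main}
Let $\mu$ be a mass distribution in $\R^d$ and let $0\leq\alpha_1\leq\ldots\leq\alpha_k$ satisfy
\begin{equation}\label{eq:cond}
\alpha_i+d\,\alpha_j\leq 1\qquad\text{whenever } i+j=k+1\enspace .
\end{equation}
If $d=1$ and $\alpha_k=1$, assume also that $\mu$ has bounded support.
Then there are points $p_1,\ldots,p_k\in\R^d$ such that every closed halfspace containing $j$ of them has mass at least $\alpha_j$.
\end{theorem}

In~\cite[Theorem~1]{ps}, the hypothesis is that $(d-1)\alpha_k+\alpha_i+\alpha_j\leq 1$ whenever $i+j\leq k+1$.
This implies~\eqref{eq:cond}, as $\alpha_j\leq\alpha_k$.
The converse fails, for example, for $d=2$ and the values $\frac15,\frac13,\frac25$.
The proviso for $d=1$ and $\alpha_k=1$ is missing in~\cite{ps}, but it is necessary: in that case the conclusion says that the interval $[\min_i p_i,\max_i p_i]$ carries all the mass.

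The proof is in Sections~\ref{sec:one} and~\ref{sec:many}.
It covers everything except the \emph{boundary case}, in which $\alpha_k=\frac1d$ (so that $\alpha_1=0$) and the support of $\mu$ is unbounded.
In that case the construction of~\cite{ps} can fail as well.
Section~\ref{sec:boundary} gives an example and closes this gap; it is needed for no other purpose.

\subparagraph*{Related work}
The only earlier proof for general $k$ and $d$ that we know of is the one in~\cite{ps}.
It sorts the halfspaces into $k$ levels by mass, projects their normals to a plane, and fixes $k$ equally spaced directions there.
Each halfspace is assigned to the directions within an angle that depends on its level, and Helly's condition is verified through positive hulls and sums of angles.
Our proof needs no levels, projections or angles, and its geometric step does not involve~$k$.

Two ingredients are borrowed.
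One is the classical derivation of the centerpoint theorem from Helly's theorem, see~\cite[Section~1.4]{matousek}.
The other is the split into two classes: Pilz and Schnider use left and right halfplanes for two points in the plane~\cite[Section~2]{ps}, and Bertschinger and Schnider~\cite{bs} use two classes of convex sets for two points in~$\R^d$.
In those arguments, each point has a class of its own.
What we add is that the same two classes serve any number of points.

\section{One point}
\label{sec:one}

Our only tool is Helly's theorem (see~\cite[Section~1.3]{matousek}): a family of convex sets in $\R^d$ has a common point if any $d+1$ or fewer of them do, provided that the family is finite, or that all the sets are closed and one is compact.

Call a halfspace \emph{upper} if the last non-zero coordinate of its inner normal is positive, and \emph{lower} otherwise.
For all large $t$, a given lower halfspace misses the point $(t,t^2,\ldots,t^d)$, and a given upper halfspace misses its negative.
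This shows the following.

\begin{observation}\label{obs:both}
Every finite cover of $\R^d$ by halfspaces uses both a lower and an upper one.
\end{observation}

\begin{lemma}\label{lem:one}
Let $a,b\geq0$ and $m=\max\{a,b\}$.
Suppose that $a+b+(d-1)m\leq1$ and that some closed ball $K$ has mass at least $dm$.
Then there is a point $p$ such that a closed halfspace containing $p$ has mass at least $a$ if it is lower, and at least $b$ if it is upper.
\end{lemma}

\begin{proof}
Call an open halfspace \emph{light} if it is lower with mass less than $a$, or upper with mass less than~$b$.
No $d$ light halfspaces cover $K$, as their total mass is less than $dm$.
No $d+1$ light halfspaces cover $\R^d$, as by Observation~\ref{obs:both} their total mass would be less than $a+b+(d-1)m\leq1$.
So Helly's theorem, applied to $K$ and the complements of the light halfspaces, gives a point $p$ that lies in no light halfspace.
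This point is as required, since a closed halfspace violating its bound lies in a slightly larger parallel open halfspace that is light.
\end{proof}

\section{Any number of points}
\label{sec:many}

\begin{proof}[Proof of Theorem~\ref{thm:main} outside the boundary case]
As $d\alpha_k<1$ or the support is bounded, some closed ball has mass at least $d\alpha_k$.
By~\eqref{eq:cond}, Lemma~\ref{lem:one} applies with $a=\alpha_i$ and $b=\alpha_{k+1-i}$.
Let $p_i$ be the resulting point, and let $h$ be a closed halfspace containing $j$ of $p_1,\ldots,p_k$.
If $h$ is lower, take $p_i\in h$ with $i\geq j$; then $\mu(h)\geq\alpha_i\geq\alpha_j$.
If $h$ is upper, take $p_i\in h$ with $i\leq k+1-j$; then $\mu(h)\geq\alpha_{k+1-i}\geq\alpha_j$.
\end{proof}

We have not used that hyperplanes have mass zero, so the proof also applies to finite point sets, in general position or not.
The choice $\alpha_j=\frac{j}{kd+1}$ recovers the bound of~\cite{ps} on the generalized Tukey depth:

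\begin{corollary}
For every Borel probability measure on $\R^d$ there are $k$ points such that every closed halfspace containing $j$ of them has mass at least $\frac{j}{kd+1}$.
\end{corollary}

\section{The boundary case}
\label{sec:boundary}

The proof in~\cite{ps} applies Helly's theorem to infinitely many open halfspaces, which can go wrong in the boundary case.
In the plane, spread half of the mass uniformly over the unit disk centered at $(0,1)$, and the other half over the strip $-2\leq y\leq-1$ with density proportional to $1/(1+x^2)$.
Given a point $q=(x_0,y_0)$, let $\delta>0$ be small.
If $y_0>0$, the halfplane above the line of slope $-\delta$ through $q$ has mass less than $\frac12$.
If $y_0\leq0$, so does the halfplane below the line of slope $\delta$ through $q$, as it gains $O(\delta^{3/2})$ from the disk and loses $\Omega(\delta)$ from the strip.
Hence the open halfplanes of mass more than $\frac12$ that lie to the left of their boundary lines have no common point.
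For $(\alpha_1,\alpha_2)=(0,\frac12)$, they all belong to the ``principal set'' of the direction $(-1,0)$ in~\cite{ps}.

The remedy is to choose the coordinates depending on $\mu$.
As hyperplanes have mass zero, the mass of a halfspace varies continuously with the halfspace.
Call a vector $v\neq0$ \emph{bad} if $\R^d$ is covered by the open halfspaces of mass less than $\frac1d$ whose inner normal $u$ satisfies $\ip uv>0$.

\begin{lemma}\label{lem:direction}
If $d\geq2$, there is a vector $v\neq0$ such that neither $v$ nor $-v$ is bad.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} in the boundary case]
Here $d\geq2$.
Rotate the coordinates so that the last axis points along the vector $v$ of Lemma~\ref{lem:direction}, and let $p$ be a point left uncovered for $v$.
Every closed upper halfspace containing $p$ has mass at least $\frac1d$, since otherwise a slight shift and tilt would give one of the halfspaces that miss $p$, while keeping $p$ inside.
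So the conclusion of Lemma~\ref{lem:one} holds for $(a,b)=(0,\frac1d)$ and, using $-v$, for $(\frac1d,0)$.
All other pairs $(\alpha_i,\alpha_{k+1-i})$ have $dm<1$, and Lemma~\ref{lem:one} applies to them.
We finish as in Section~\ref{sec:many}.
\end{proof}

For $d\geq3$, Lemma~\ref{lem:direction} is related to the much deeper centerline theorem of Magazinov and P\'or~\cite{mp}, which we do not need.

\begin{proof}[Proof of Lemma~\ref{lem:direction}]
Suppose that every line through the origin contains a bad vector, and let $v$ be bad.
Finitely many halfspaces of its cover all miss $-tv$ for large $t$.
So by Helly's theorem, $d$ of them, say $h_1^R,\ldots,h_d^R$, cover the closed ball $K_R$ of radius $R$ about the origin.
As $R\to\infty$, each of their masses must tend to $\frac1d$, so their boundaries stay at bounded distance from the origin.
Along a subsequence they converge to closed halfspaces $h_i=\{x:\ip{u_i}{x}\geq c_i\}$ of mass $\frac1d$ that cover $\R^d$.
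Thus any two of the $h_i$ overlap in a null set, and no $d-1$ of them cover~$\R^d$.

By Farkas' lemma, $\sum_i\lambda_iu_i=0$ and $\sum_i\lambda_ic_i\leq0$ for some $\lambda_i\geq0$, not all zero.
The $h_i$ with $\lambda_i>0$ already cover $\R^d$, so all $\lambda_i$ are positive.
As $\ip{u_i}{v}\geq0$, all $u_i$ lie in $v^\perp$.
They span $v^\perp$, since otherwise Helly's theorem in their span would give a cover by $d-1$ of the $h_i$.
Hence any $d-1$ of the $u_i$ form a basis of $v^\perp$.

\smallskip
\emph{The case $d\geq3$.}
Let $C$ be the closed cone of all limits of sequences $t_nx_n$ with $t_n\downarrow0$ and $x_n$ in the support of $\mu$.
Some point $x_R$ of the support lies in none of the $h_i^R$, and $|x_R|>R$.
A limit point $w$ of $x_R/|x_R|$ has $\ip{u_i}{w}\leq0$ for all $i$.
Since $\sum_i\lambda_iu_i=0$, equality holds throughout, so $w$ is parallel to $v$.
As $v$ can be taken on any line through the origin, $C\cup-C=\R^d$.

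Let $C_v$ be the set of all $w$ with $\ip{u_i}{w}>0$ for at most one $i$.
The support avoids the interior of $h_i\cap h_j$ for $i\neq j$, so $C\subseteq C_v$.
If $d-1\geq2$ of the numbers $\ip{u_i}{w}$ are negative, then $-w\notin C_v$, and thus $w\in C$.
Such vectors $w$ are dense in $C_v$, so $C=C_v\neq\R^d$.
But $C_v$ is invariant under translations along the line spanned by $v$, and $C$ does not depend on $v$.
So $C$ is invariant under all translations, a contradiction.

\smallskip
\emph{The case $d=2$.}
We use the covering argument familiar from the maximal inequality on the line.
Take a closed vertical strip $S$ of mass $1-\varepsilon$ with $\varepsilon<\frac17$.
Let $g$ be $-1$ to the left of $S$, $0$ on $S$, and $1$ to the right of $S$.
Let $H_\sigma$ be the halfplane below a halving line of slope $\sigma$; it is unique up to a null set.
Define a function $G$ and a pseudometric $D$ on slopes by
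\[
G(\sigma)=\int_{H_\sigma}g\,d\mu\enspace,\qquad D(\sigma,\tau)=\mu\bigl(S\cap(H_\sigma\triangle H_\tau)\bigr)\enspace .
\]
The values of $G$ lie in an interval of length $\varepsilon$.
If halving lines of slopes $\sigma<\tau$ cross at $z$, then $\mu(H_\sigma)=\mu(H_\tau)$ gives
\[
G(\tau)-G(\sigma)=\int_{H_\sigma\triangle H_\tau}|g-g(z)|\,d\mu\enspace .
\]
So $G$ is non-decreasing, and $D(\sigma,\tau)\leq G(\tau)-G(\sigma)$ if $z\notin S$.
If $z\notin S$, we call the open interval $(\sigma,\tau)$ \emph{outer}.
A halving line of intermediate slope then also crosses one of the two lines outside $S$, because the abscissa of $z$ lies between those of the two crossings.
Hence an outer interval has $D$-diameter at most $3(G(\tau)-G(\sigma))$.

Every slope $\theta$ lies in an outer interval.
Indeed, take a bad $v=\pm(1,\theta)$ and a large $R$ in the subsequence.
One of $h_1^R,h_2^R$ lies below its boundary line and the other above.
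Within $S$ both lines stay in $K_R$, so the first runs strictly above the second there.
This remains true when we enlarge both halfplanes to mass $\frac12$ by translation.
As both normals have positive inner product with $v$, the two slopes lie strictly on opposite sides of $\theta$.

Now take a minimal finite cover of $[-N,N]$ by outer intervals.
Consecutive intervals overlap, while the even-numbered ones are disjoint, as are the odd-numbered ones.
Adding up diameters gives $D(-N,N)\leq6\varepsilon$.
But along a sequence $N\to\infty$, the halfplanes $H_{-N}$ and $H_N$ converge to a left and a right vertical halfplane of mass $\frac12$ each.
So $D(-N,N)\to1-\varepsilon>6\varepsilon$, a contradiction.
\end{proof}

\section{Conclusion}
The centerpoint theorem for $k$ points reduces to a statement about a single point with two depths, one from below and one from above.
As each point is found on its own, only the values $\alpha_i$ and $\alpha_{k+1-i}$ constrain each other.
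Condition~\eqref{eq:cond} still does not describe all feasible values: the triangle theorem of~\cite{ps} achieves $\frac16,\frac16,\frac12$ in the plane.
Is there an equally short argument that covers this result, too?

\begin{thebibliography}{9}

\bibitem{bs}
D.~Bertschinger and P.~Schnider.
Weighted $\varepsilon$-nets.
arXiv:2002.08693, 2020.

\bibitem{mp}
A.~Magazinov and A.~P\'or.
An improvement on the Rado bound for the centerline depth.
arXiv:1603.01641, 2016.

\bibitem{matousek}
J.~Matou\v{s}ek.
\emph{Lectures on Discrete Geometry}.
Graduate Texts in Mathematics 212, Springer, 2002.

\bibitem{ps}
A.~Pilz and P.~Schnider.
Extending the centerpoint theorem to multiple points.
In \emph{29th International Symposium on Algorithms and Computation (ISAAC 2018)}, LIPIcs 123, pages 53:1--53:13, 2018.
arXiv:1810.10231.

\bibitem{rado}
R.~Rado.
A theorem on general measure.
\emph{J. London Math. Soc.}, 21:291--300, 1946.

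\end{thebibliography}

\end{document}
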